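\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFCa}{{\operatorname{\mathsf {ZFC}}}}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\rank}{{\operatorname{\mathsf {rank}}}}
\newcommand{\Seq}{{\operatorname{\mathsf {Seq}}}}
\newcommand{\cl}{\operatorname{\mathsf {cl}}}
\newcommand{\inte}{\operatorname{\mathsf {int}}}
\newcommand{\QED}{\hspace{0.1in} \blacksquare \vspace{0.1in}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\PPP}{{\mathcal P}}
\newcommand{\QQQ}{{\mathcal Q}}
\newcommand{\Proof}{\noindent{\sc Proof} \hspace{0.2in}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Minimality of Hechler forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every subforcing of Hechler forcing which adds a dominating
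real adds a Hechler real. On the other hand, we construct an analytic
$\sigma$-centered forcing which adds a dominating real and no Hechler real.
\end{abstract}
\maketitle

\section{Introduction}
A real $d\in\omega^\omega$ is called dominating over a model $\V$ if for
every $f\in\omega^\omega\cap\V$ we have $f(n)<d(n)$ for almost all $n$.
Let $\Seq=\omega^{<\omega}$. For $s\in\Seq$ and
$g:\Seq\longrightarrow\omega$ put
$$H(s,g)=\{t\in\Seq: s\subseteq t \ \&\
\forall i\in[|s|,|t|)\ \ t(i)\geq g(t\rest i)\},$$
and call $s$ the stem of this set. These sets, ordered by inclusion, form
Hechler forcing $\HH$. The union of the stems in a generic filter is a
Hechler real, and it is dominating. This is the tree version of the forcing
from \cite{Hec}. By \cite{Pal}, each of the two versions adds a generic for
the other, so a model contains a Hechler real in one sense exactly when it
contains one in the other.

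Following \cite{JS}, a ccc forcing notion is Suslin if
\begin{enumerate}
\item its conditions form a ${\boldsymbol\Sigma}^1_1$ set of reals,
\item its order is ${\boldsymbol\Sigma}^1_1$,
\item its incompatibility relation is ${\boldsymbol\Sigma}^1_1$.
\end{enumerate}
Shelah \cite{Sh480} proved that a Suslin ccc forcing which adds an unbounded
real adds a Cohen real. In \cite[Question 4.10]{Sh666} he asked for a proof
that Hechler forcing is minimal among Suslin ccc forcings adding a
dominating real. Minimality can mean that nothing lies strictly below
$\HH$, or that $\HH$ lies below everything:
\begin{enumerate}
\item[(A)] every complete subalgebra of the completion of $\HH$ which adds a
dominating real adds a Hechler real,
\item[(B)] every Suslin ccc forcing which adds a dominating real adds a
Hechler real.
\end{enumerate}
We prove (A). We also prove that (B) becomes false if
${\boldsymbol\Sigma}^1_1$ is changed to ${\boldsymbol\Pi}^1_1$ in clause (1)
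alone, or in clause (3) alone. It follows that there is no least analytic
ccc forcing adding a dominating real. We do not decide (B) itself, which is
the sense that the word ``minimal'' has in \cite{Sh480}. Our examples show
that a proof of (B) cannot dispense with either of these two clauses.

Truss \cite{Tru} showed that a dominating real followed by a Cohen real
yields a Hechler real. A wide class of Suslin forcings which add Hechler
reals is described in \cite{GHS}, and the dominating reals of a Hechler
extension are analyzed in \cite{Pal}. Laver forcing with a nowhere dense
ultrafilter is $\sigma$-centered and adds a dominating real without adding
even a Cohen real (see \cite{BS}), but it is not definable. We know of no
earlier definable ccc forcing which adds a dominating real and no Hechler
real.

Our method comes from Bartoszy\'nski \cite{Bar}, who builds on \cite{BD} and
\cite{BJS}. There one takes a node of minimal rank inside a given condition,
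and from it steers the Hechler real so that a sequence of colors read from
this real takes prescribed values. In Section 2 we steer an arbitrary
dominating real in this way. In Section 3 we turn the rank argument into a
way of generating new conditions, and repeat this $\omega_1$ times.

Elements of $\Seq$ are called nodes, and $s^\frown n$ is the node $s$
extended by $n$. For $\sigma\in\Seq$ let
$[\sigma]=\{g\in\omega^\omega:\sigma\subseteq g\}$. A tree is a set of nodes
closed under initial segments. In all our forcing notions smaller sets are
stronger conditions.

\section{Positive result}
The following theorem gives (A).

\begin{theorem}\label{min}
Suppose that $h$ is a Hechler real over $\V$ and $d\in\V[h]$ is dominating
over $\V$. Then $\V[d]$ contains a Hechler real over $\V$.
\end{theorem}

Replace $d$ by the function $e$ given by $e(0)=0$ and
$e(n+1)=d(e(n))+e(n)+1$. After this change we can fix a name $\dot d$ for
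$d$ such that every condition forces that $\dot d$ is strictly increasing
and dominating, and that
\begin{equation}\label{sparse}
\forall f\in\omega^\omega\cap\V\quad f(\dot d(n))<\dot d(n+1)
\text{ for almost all } n.
\end{equation}

\begin{definition}
Let $s,\sigma\in\Seq$.
\begin{enumerate}
\item $s$ favors $\sigma$ if no condition with stem $s$ forces
$\sigma\not\subseteq\dot d$.
\item $s$ is good if the tree of sequences favored by $s$ has no infinite
branch.
\item $Z_\sigma$ is the set of nodes which favor a proper extension of
$\sigma$.
\item $(s,\sigma)$ is a state if $s$ favors $\sigma$ and $s\notin Z_\sigma$.
\end{enumerate}
\end{definition}

Favoring is a standard device in rank arguments, and we use three immediate
facts about it. If some condition with stem $s$ forces
$\sigma\subseteq\dot d$, then $s$ favors $\sigma$. If $s^\frown j$ favors
$\sigma$ for infinitely many $j$, then $s$ favors $\sigma$. If $s$ is good
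and favors $\sigma$, then $(s,\tau)$ is a state for some
$\tau\supseteq\sigma$.

\begin{lemma}\label{good}
Every condition has an extension all of whose elements are good.
\end{lemma}
\Proof
For each node $t$ which is not good choose $x_t\in\omega^\omega$ all of whose
initial segments are favored by $t$. Let $f$ eventually dominate every
$x_t$. Extend the given condition to some $H(s,g)$ which forces, for a fixed
$m$, that $\dot d(n)>f(n)$ for all $n\geq m$. If $t\in H(s,g)$ were not
good, then $H(t,g)$ would force $x_t\rest n\not\subseteq\dot d$ for large
$n$, contrary to the choice of $x_t$.~$\QED$

\begin{lemma}\label{critical}
If $(s,\sigma)$ is a state, then every $H(s,g)$ contains a node
$t\notin Z_\sigma$ such that $t^\frown j\in Z_\sigma$ for infinitely many
$j$.
\end{lemma}
\Proof
Use the rank of \cite{BD}. Nodes in $Z_\sigma$ have rank $0$. For other
nodes, $\rank(t)$ is the least $\alpha$ such that
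$\rank(t^\frown j)<\alpha$ for infinitely many $j$, if there is such an
$\alpha$.

A node without a rank has only finitely many immediate successors with a
rank. So if $s$ had no rank, some $H(s,g')$ would be disjoint from
$Z_\sigma$. But $H(s,g')$ has an extension which forces
$\sigma\subseteq\dot d$ and decides $\dot d(|\sigma|)$, and the stem of this
extension is in $Z_\sigma$. Hence $s$ has a rank, which is positive.

Take $t\in H(s,g)$ of least positive rank. Infinitely many $t^\frown j$ have
smaller rank. Almost all of them belong to $H(s,g)$, and these have rank
$0$.~$\QED$

\begin{lemma}\label{color}
There is $\chi\in\omega^\omega$, with $\chi(n)\leq n$ for all $n$, which has
the following property. If $(s,\sigma)$ is a state, all elements of $H(s,g)$
are good and $c\in\omega$, then there is a state $(u,\tau)$ such that
$u\in H(s,g)$, $\sigma\subsetneq\tau$, and $\chi(\tau(n))=c$ for
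$|\sigma|\leq n<|\tau|$.
\end{lemma}
\Proof
Consider all pairs $(t,\sigma)$ such that $t\notin Z_\sigma$ and the set
$$J=\{j: t^\frown j\in Z_\sigma \text{ and } t^\frown j \text{ is good}\}$$
is infinite. For $j\in J$ choose a state $(t^\frown j,\sigma_j)$ with
$\sigma\subsetneq\sigma_j$, and let
$b_j=\{\sigma_j(n):|\sigma|\leq n<|\sigma_j|\}$. Favored sequences are
increasing, so $\min b_j=\sigma_j(|\sigma|)$. If this number were equal to
$k$ for infinitely many $j$, then $t$ would favor $\sigma^\frown k$.
Therefore $\min b_j\to\infty$.

There are only countably many pairs $(t,\sigma)$. By a recursion of length
$\omega$ we can find $\chi$ such that, for every pair and every $c$, there
are infinitely many $j\in J$ with $\chi$ constantly $c$ on $b_j$. At each
step use a set $b_j$ lying above $c$ and above the sets used earlier. Put
$\chi=0$ elsewhere.

Given $(s,\sigma)$, $g$ and $c$, take $t$ from Lemma \ref{critical}. Almost
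all $t^\frown j$ are in $H(s,g)$, so $(t,\sigma)$ is one of our pairs, and
$(t^\frown j,\sigma_j)$ is as required for a suitable $j$.~$\QED$

Let $x$ be a strictly increasing sequence, finite or infinite. Cut $x$ into
maximal intervals on which $\chi\circ x$ is constant. Call them runs and
number them from $0$. Let $y_i$ be the first value of the $i$-th run, and let
$c_i=\chi(y_i)$ be its color. Define
$$\Phi(x)(i)=y_{2i}+c_{2i+1}$$
whenever run $2i+1$ exists. Note that $\sigma\subseteq x$ implies
$\Phi(\sigma)\subseteq\Phi(x)$.

\begin{lemma}\label{stems}
Suppose that $E\subseteq\HH$ is dense and $m\in\omega$. Every condition has
an extension which forces $v\subseteq\Phi(\dot d)$, where $v$ is the stem of
some element of $E$ and $|v|\geq m$.
\end{lemma}
\Proof
By Lemma \ref{good} we may assume that the condition is $H(s,g)$ and that
all its elements are good. Say that a node $v$ is attained if
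$v=\Phi(\tau)$ for a state $(u,\tau)$ such that $u\in H(s,g)$ and $\tau$ has
exactly $2|v|$ runs.

Lemma \ref{color} lets us pass from a state to a new state with exactly one
more run, whose color can be any number other than the color of the last
run. Starting from a state with first coordinate $s$, we obtain an attained
node $v_0$ with $|v_0|\geq m$.

Suppose that $v$ is attained. Add one run, and let $y$ be its first value
and $c$ its color. For every $c'\neq c$ we can add a further run of color
$c'$, which shows that $v^\frown(y+c')$ is attained. Thus almost all
immediate successors of an attained node are attained, and some $H(v_0,g')$
consists of attained nodes.

Let $v$ be the stem of an element of $E$ contained in $H(v_0,g')$, and let
$(u,\tau)$ witness that $v$ is attained. Since $u$ favors $\tau$, some
extension of $H(u,g)\subseteq H(s,g)$ forces $\tau\subseteq\dot d$.~$\QED$

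By Lemma \ref{stems}, $x=\Phi(d)$ is an infinite sequence, and clearly
$x\in\V[d]$. We show that $x$ is a Hechler real over $\V$.

First let $g:\Seq\longrightarrow\omega$ be in $\V$. Let $f(k)$ be the maximum
of $g$ over the nodes of length at most $k$ with all terms at most $2k$. For
$i\geq1$ we have $i\leq y_{2i-1}$, and all terms of $x\rest i$ are at most
$2y_{2i-1}$. Write $y_{2i}=d(n+1)$, so that $d(n)\geq y_{2i-1}$. By
\eqref{sparse}, for almost all $i$,
$$g(x\rest i)\leq f(d(n))<d(n+1)\leq x(i).$$

Now let $E\in\V$ be a dense subset of $\HH$. For each stem $v$ of an element
of $E$ choose $g_v$ with $H(v,g_v)\in E$. Let $g(t)$ be the maximum of
$g_v(t)$ over such $v\subseteq t$, or $0$ if there are none. Fix $m$ such
that $x(i)\geq g(x\rest i)$ for $i\geq m$. By Lemma \ref{stems}, one of the
stems $v$ satisfies $v\subseteq x$ and $|v|\geq m$. Then
$x\rest i\in H(v,g_v)$ for all $i\geq|v|$. So the filter of conditions
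through which $x$ is a branch meets $E$. Theorem \ref{min} follows.~$\QED$

\section{Negative result}

\begin{theorem}\label{counter}
There are $\sigma$-centered forcing notions $\PPP$ and $\QQQ$ such that:
\begin{enumerate}
\item each of them adds a dominating real and neither adds a Hechler real,
\item $\PPP$ is a ${\boldsymbol\Sigma}^1_1$ set of reals, its order is
closed, and its incompatibility relation is ${\boldsymbol\Pi}^1_1$,
\item $\QQQ$ can be coded as a ${\boldsymbol\Pi}^1_1$ set of reals, with
closed order and closed incompatibility relation.
\end{enumerate}
\end{theorem}

Here a closed relation means the restriction of a closed relation to the set
of conditions. We first define $\QQQ$ and analyze its extensions. The
forcing $\PPP$ will embed completely in $\QQQ$.

We start with a sequence of operators on sets of nodes. The shape of the
recursion is suggested by the Schreier families of \cite{AA}. A $k$-word is
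a nonempty finite sequence of the symbols $\Box$ and $\Diamond$ in which
$\Diamond$ occurs exactly $k$ times.

\begin{definition}
For $\alpha<\omega_1$ and $A\subseteq\Seq$ define $\Box_\alpha A$ as follows.
At each stage,
$\Diamond_\alpha A=\Seq\setminus\Box_\alpha(\Seq\setminus A)$, and $w_\alpha$
denotes the composition of $\Box_\alpha$ and $\Diamond_\alpha$ spelled by the
word $w$.
\begin{enumerate}
\item $\Box_0A=\{s: s^\frown n\in A\text{ for almost all }n\}$,
\item $\Box_{\alpha+1}A=\bigcup_{k\in\omega}\bigcap
\{w_\alpha A: w\text{ is a $k$-word}\}$,
\item $\Box_\lambda A=\bigcup_{\beta<\lambda}
\bigcap_{\beta\leq\gamma<\lambda}\Box_\gamma A$ if $\lambda$ is a limit
ordinal.
\end{enumerate}
\end{definition}

Dually, $s\in\Diamond_{\alpha+1}A$ if and only if for every $k$ we have
$s\in w_\alpha A$ for some nonempty word $w$ with exactly $k$ occurrences of
$\Box$. Also
$\Diamond_\lambda A=\bigcap_{\beta<\lambda}\bigcup_{\beta\leq\gamma<\lambda}
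\Diamond_\gamma A$.

\begin{lemma}\label{filter}
For all $\alpha$, $A$ and $B$:
\begin{enumerate}
\item $\Box_\alpha$ and $\Diamond_\alpha$ are monotone and fix $\emptyset$
and $\Seq$,
\item $\Box_\alpha A\cap\Box_\alpha B=\Box_\alpha(A\cap B)$,
\item $\Box_\alpha A\cap\Diamond_\alpha B\subseteq\Diamond_\alpha(A\cap B)$,
and in particular $\Box_\alpha A\subseteq\Diamond_\alpha A$,
\item if $s\in\Diamond_\alpha A$, then $A$ contains a proper extension of $s$.
\end{enumerate}
\end{lemma}
\Proof
We use induction on $\alpha$. Clause (3) follows from (1) and (2) by taking
complements. Clauses (1) and (4) are straightforward, and so is (2) at $0$
and at limits.

Suppose that $k$ witnesses $s\in\Box_{\alpha+1}A$ and $l$ witnesses
$s\in\Box_{\alpha+1}B$. Let $w$ be a $(k+l)$-word. Changing the last $l$
occurrences of $\Diamond$ to $\Box$ gives a $k$-word $w'$. Changing the first
$k$ of them instead gives an $l$-word $w''$. Applying (2) or (3) for
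$\alpha$ at each letter, we get
$$s\in w'_\alpha A\cap w''_\alpha B\subseteq w_\alpha(A\cap B).$$
Hence $k+l$ witnesses $s\in\Box_{\alpha+1}(A\cap B)$.~$\QED$

\begin{definition}
A set $U\subseteq\Seq$ is $\alpha$-open if $U\subseteq\Box_\alpha U$. It is
open if it is $\alpha$-open for some $\alpha<\omega_1$. Let $\QQQ$ be the
family of nonempty open sets, ordered by inclusion.
\end{definition}

An $\alpha$-open set is $\gamma$-open for every $\gamma\geq\alpha$: use $k=0$
at successor steps and $\beta=\alpha$ at limits. The $\alpha$-open sets are
closed under unions and finite intersections. Since $\Seq$ is countable, the
open sets form a topology. We write $\cl$ and $\inte$ for its closure and
interior.

Two conditions are compatible exactly when they intersect. The conditions
containing a given node are centered, so $\QQQ$ is $\sigma$-centered. The
sets $H(s,g)$ and the cones $\{t:s\subseteq t\}$ are $0$-open. By Lemma
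\ref{filter}(4), the cones of the nodes of a given length form a maximal
antichain. So a generic filter determines a real $r$, the union of the nodes
whose cones it contains. If $s\in U\in\QQQ$, then $U\cap H(s,g)$ is a
condition, and it forces $r(i)\geq g(r\rest i)$ for $i\geq|s|$. Therefore $r$
is dominating.

The next lemma is the rank argument for $\QQQ$. The rank of $s$ is the first
$\alpha\geq\beta$ with $s\in\Diamond_\alpha O$.

\begin{lemma}\label{rank}
Suppose that $O$ is $\beta$-open, $W=\Seq\setminus O$ and $\alpha\geq\beta$.
\begin{enumerate}
\item The sets $\Diamond_\alpha O$ increase with $\alpha$, and
$O\subseteq\Diamond_\alpha O\subseteq\cl O$. Equivalently, the sets
$\Box_\alpha W$ decrease, and $\inte W\subseteq\Box_\alpha W\subseteq W$.
\item $\Box_{\alpha+1}W\subseteq\Box_\alpha\Box_\alpha W$.
\item If $\Box_{\alpha+1}W=\Box_\alpha W$, then this set is $\alpha$-open and
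equals $\inte W$.
\item If $O$ is dense, then $\Box_\gamma O=\Seq$ for all sufficiently large
$\gamma<\omega_1$.
\end{enumerate}
\end{lemma}
\Proof
For every $k$ we have $O\subseteq\Box_\alpha^kO$. The words
$\Diamond\Box^k$ and $\Diamond\Diamond\Box^k$ therefore show that
$\Diamond_{\alpha+1}O$ contains both $\Diamond_\alpha O$ and
$\Diamond_\alpha\Diamond_\alpha O$. The second inclusion is (2). The first
shows, by induction, that the sets $\Diamond_\alpha O$ increase and that
unions are taken at limits above $\beta$. Clearly
$O\subseteq\Box_\alpha O\subseteq\Diamond_\alpha O$.

Suppose that $s\in\Diamond_\alpha O$ and $U\ni s$ is $\gamma$-open, where we
may take $\gamma\geq\alpha$. Then
$s\in\Box_\gamma U\cap\Diamond_\gamma O\subseteq\Diamond_\gamma(U\cap O)$, so
$U\cap O\neq\emptyset$. This completes (1). Clause (3) follows from (1) and
(2).

For (4), note that the hypothesis of (3) holds for some $\alpha$, because
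$\Seq$ is countable. If $O$ is dense, then $\Diamond_\gamma O=\Seq$ for all
$\gamma\geq\alpha$. Every $1$-word has the form $\Box^i\Diamond\Box^j$, and
$$\Box^i_\gamma\Diamond_\gamma\Box^j_\gamma O\supseteq
\Box^i_\gamma\Diamond_\gamma O=\Seq.$$
So $\Box_{\gamma+1}O=\Seq$ for $\gamma\geq\alpha$. Limit stages above
$\alpha$ follow by induction.~$\QED$

It will be convenient to describe the operators by a game between players I
and II. An $\alpha$-round starts at a node $s$. One player leads it and the
other follows.
\begin{enumerate}
\item If $\alpha=0$, the follower names $m$ and the leader names $n\geq m$.
The round ends at $s^\frown n$.
\item If $\alpha=\beta+1$, the follower names $k$ and the leader names a
$k$-word. Then one $\beta$-round is played for each letter of the word, each
starting where the previous one ended. The leader leads those marked $\Box$
and the follower leads those marked $\Diamond$.
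\item If $\alpha$ is a limit, the follower names $\beta<\alpha$ and the
leader names $\gamma\in[\beta,\alpha)$. Then a $\gamma$-round is played with
the same leader.
\end{enumerate}
By induction on $\alpha$, every round ends after finitely many moves. The
follower can force it to end in $A$ if and only if $s\in\Box_\alpha A$, and
the leader can do so if and only if $s\in\Diamond_\alpha A$.

We say that II wins a position for $A$ if from this position she can force
the round to end in $A$. The tree of positions is countable and
well-founded, so the family of such sets $A$ is Borel. Once $\alpha$ is
fixed, we code the possible moves by distinct natural numbers.

\begin{lemma}\label{main}
Suppose that $G\subseteq\QQQ$ is generic over $\V$ and $d\in\V[G]$ is
dominating over $\V$. Then every $f\in\omega^\omega\cap\V[G]$ is bounded by a
function from $\V[d]$.
\end{lemma}
\Proof
Let $\dot d,\dot f$ be names for elements of $\omega^\omega$, and let $U$
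force that $\dot d$ is dominating. We will find an extension of $U$ which
forces the conclusion.

Let $C(n,k,l)$ be the union of all conditions which force $\dot d(n)=k$ and
$\dot f(n)=l$. For a fixed $n$ these open sets are pairwise disjoint, and
their union $D_n$ is dense. By Lemma \ref{rank}(4), we can fix $\beta$ such
that $U$ and all $C(n,k,l)$ are $\beta$-open, and $\Box_\gamma D_n=\Seq$ for
all $n$ and all $\gamma\geq\beta$. For $g\in\omega^\omega$ and $m\in\omega$
let
$$W_{g,m}=\Seq\setminus\bigcup\{C(n,k,l): n\geq m,\ k\leq g(n),\
l\in\omega\}.$$
For every $g$ there are $m$ and an extension of $U$ forcing
$\dot d(n)>g(n)$ for all $n\geq m$. For this $m$ we have
$U\cap\inte W_{g,m}\neq\emptyset$.

For fixed $s$ and $m$, the Borel sets $\{g:s\in\Box_\alpha W_{g,m}\}$
decrease with $\alpha\geq\beta$. Only countably many of their successive
differences are nonmeager. So there is $\alpha\geq\beta$ such that, for
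comeager many $g$, we have $\Box_{\alpha+1}W_{g,m}=\Box_\alpha W_{g,m}$ for
all $m$. By Lemma \ref{rank}(3) and the Baire category theorem, there are
$m\in\omega$, $s\in U$ and $\sigma_0\in\Seq$ such that $|\sigma_0|\geq m$
and, for comeager many $g\in[\sigma_0]$, the set
$$X_g=\Box_\alpha W_{g,m}\subseteq W_{g,m}$$
is $\alpha$-open and contains $s$.

Consider an infinite sequence of $\alpha$-rounds, numbered from $0$, which
starts at $s$ and in which I leads every round. We describe a strategy for
II. During the play she builds a growing sequence $\sigma$, starting with
$\sigma_0$, and $\alpha$-open sets $C_j$, starting with $C_0=U$.

When round $j$ begins, the current node will belong to $C_j$, and to $X_g$
for comeager many $g\in[\sigma]$. By Lemma \ref{filter}(2), the following
holds at this moment:
\begin{equation}\label{inv}
\text{for comeager many $g\in[\sigma]$, II wins the position for }
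X_g\cap C_j\cap D_j.
\end{equation}
She maintains \eqref{inv} through the round as follows.
\begin{enumerate}
\item When I makes a move with code $x$, she replaces $\sigma$ by
$\sigma^\frown x$. We say that $x$ is recorded at place $|\sigma|$, where
$\sigma$ is the old sequence.
\item When it is her turn, one of her countably many moves is winning for a
nonmeager Borel set of $g\in[\sigma]$. She makes this move and extends
$\sigma$ so that this set becomes comeager in $[\sigma]$.
\end{enumerate}
At the end of the round the current node lies in $C_j\cap C(j,k,l)$ for a
unique pair $(k,l)$, and in $X_g$ for comeager many $g\in[\sigma]$. She lets
$C_{j+1}=C_j\cap C(j,k,l)$. Call $l$ the value of round $j$. From now on all
plays follow this strategy.

Let $A_j$ be the set of nodes at which some play ends a round with number at
least $j$. The strategy shows that $A_j\subseteq\Box_\alpha A_{j+1}$. Since
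$A_{j+1}\subseteq A_j$, all these sets are $\alpha$-open. By Lemma
\ref{rank}(1), $A_j\subseteq\cl A_{j+1}$. Thus $A_0$ is an extension of $U$,
and every $A_j$ is dense in $A_0$.

Let $G$ be a generic filter containing $A_0$, and let $d,f$ be the values of
our names. Call a finite play small if $x<d(n)$ whenever a code $x$ is
recorded at place $n$ in this play. The small plays form a finitely branching
tree in $\V[d]$. Fix $j$. The small plays which do not go past the end of
round $j$ form a subtree without infinite branches, so there are finitely
many of them. Let $F(j)$ be the largest value of round $j$ in these plays, or
$0$ if none of them completes that round. Then $F\in\V[d]$. We claim that
$f(j)\leq F(j)$.

Choose $N>j$ larger than the length of $\sigma$ in each of these finitely
many plays. The sets $A_j$ and $C(n,d(n),f(n))$ all belong to $G$, so there
is a node
$$t\in A_j\cap\bigcap_{n<N}C(n,d(n),f(n)).$$
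Take a play which ends a round with number at least $j$ at $t$, and let
$\sigma$ be the sequence built in it. There is $g\in[\sigma]$ with
$t\in W_{g,m}$. Consequently
$$\sigma(n)<d(n)\quad\text{for } m\leq n<\min(N,|\sigma|).$$

It follows by induction on length that this play is small up to the end of
round $j$. Indeed, if a shorter initial segment is small and I is to move,
then the code of his move is recorded at a place in $[m,N)$. Let $l$ be the
value of round $j$ in this play. Then $t\in C_{j+1}\subseteq C(j,k,l)$ for
some $k$, and also $t\in C(j,d(j),f(j))$. Hence $f(j)=l\leq F(j)$.~$\QED$

\begin{lemma}\label{nohechler}
$\QQQ$ adds no Hechler real.
\end{lemma}
\Proof
We recall why a Hechler real gives a Cohen real over a dominating real. For
a node $t$, let $\bar t$ arise by replacing each term $n$ with
$\lfloor n/2\rfloor$. The sets
$\{t\supseteq s:\bar t\in H(\bar s,g)\}$ are dense in $\HH$. Sending such a
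set to the pair $(H(\bar s,g),\ s\bmod 2)$ is an isomorphism onto a dense
subset of $\HH\times2^{<\omega}$.

So if $h$ is a Hechler real over $\V$, then $d=\lfloor h/2\rfloor$ is
dominating and $h\bmod2$ is a Cohen real over $\V[d]$. In particular,
$\V[h]$ contains a function which is not bounded by any function from
$\V[d]$. By Lemma \ref{main}, this cannot happen inside an extension by
$\QQQ$.~$\QED$

To code $\QQQ$, use pairs $(U,z)$ in which $z$ codes a countable ordinal
$|z|$ and $U$ is nonempty and $|z|$-open. The set of codes of ordinals is
${\boldsymbol\Pi}^1_1$. For such a code, $U$ is $|z|$-open if and only if
there are no $s\in U$ and no strategy for the leader which makes the
$|z|$-round from $s$ end outside $U$. This is again a
${\boldsymbol\Pi}^1_1$ statement. The order $U\subseteq U'$ and the
incompatibility relation $U\cap U'=\emptyset$ are closed. This proves the
part of Theorem \ref{counter} which concerns $\QQQ$.

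\begin{definition}
Let $\PPP$ be the family of trees $T\subseteq\Seq$ with
$\inte T\neq\emptyset$, ordered by inclusion.
\end{definition}

The complement of a tree is $0$-open, so Lemma \ref{rank} applies to $W=T$
with $\beta=0$. Two elements of $\PPP$ are compatible if and only if their
intersection is in $\PPP$, that is, if and only if their interiors meet. In
particular, $\PPP$ is $\sigma$-centered.

\begin{lemma}\label{embed}
The map $T\mapsto\inte T$ is a complete embedding of $\PPP$ into $\QQQ$.
\end{lemma}
\Proof
The map preserves order and incompatibility. Let $\{T_n:n\in\omega\}$ list a
maximal antichain of $\PPP$, and suppose that some $U\in\QQQ$ is disjoint
from every $\inte T_n$. Then the open sets
$$D_n=(\Seq\setminus T_n)\cup(\Seq\setminus\cl U)$$
are dense. Fix $\alpha$ such that $U$ is $\alpha$-open and
$\Box_\alpha D_n=\Seq$ for all $n$.

Consider again a sequence of $\alpha$-rounds led by I, starting at some
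$s\in U$. Player II has a strategy which makes round $n$ end in
$U\cap D_n=U\setminus T_n$, for every $n$. She can also arrange that each
number appended to the current node exceeds the codes of all earlier moves
of I. As the follower of a $0$-round she raises her bound, and as its leader
she has infinitely many winning moves to choose from.

The nodes at which plays following this strategy end a round form a nonempty
$\alpha$-open set. So the tree $T$ of their initial segments is in $\PPP$.

Let $x$ be a branch through $T$. Consider the finite plays whose last move
appends a number and produces an initial segment of $x$. Together with their
initial segments they form an infinite tree. This tree is finitely
branching: when the current node is $x\rest i$, a move of I either appends
$x(i)$ or has a code less than $x(i)$. By K\"onig's lemma there is an
infinite play all of whose nodes are initial segments of $x$. Round $n$ of
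this play ends outside $T_n$, so $x$ is not a branch through $T_n$.

Thus no $T\cap T_n$ has an infinite branch. By Lemma \ref{filter}(4), all
these trees have empty interior. So $T$ is incompatible with every $T_n$, a
contradiction.~$\QED$

By Lemmas \ref{nohechler} and \ref{embed}, $\PPP$ adds no Hechler real. It
does add the dominating real $r$, because $s\subseteq r$ exactly when the
tree of nodes comparable with $s$ is in the induced generic filter. To
finish the proof of Theorem \ref{counter} we need the following:

\begin{lemma}\label{analytic}
$\PPP$ is a ${\boldsymbol\Sigma}^1_1$ set.
\end{lemma}
\Proof
Fix a finite fragment of $\ZFCa$ sufficient to prove Lemmas \ref{filter} and
\ref{rank}. Call $(M,a)$ a witness for a tree $T$ if $M$ is a countable
$\omega$-model of this fragment, $T,a\in M$, and
$$M\models\text{``$a$ is a countable ordinal and
$\Box_aT\neq\emptyset$.''}$$
An ordinal of $M$ is standard if its predecessors are well-ordered. We show
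that $T\in\PPP$ if and only if $T$ has a witness with $a$ nonstandard. The
latter is a ${\boldsymbol\Sigma}^1_1$ statement.

Suppose that $T\in\PPP$. By Lemma \ref{rank}(1), $\Box_\alpha T\neq\emptyset$
for all $\alpha<\omega_1$. So there are transitive witnesses $(M,\alpha)$ for
all $\alpha$. Consider the linear orders on $\omega$ which are isomorphic to
the set of predecessors of $a$ for some witness $(M,a)$. They form a
${\boldsymbol\Sigma}^1_1$ set. Since a ${\boldsymbol\Sigma}^1_1$ set of
well-orderings has order types bounded below $\omega_1$, one of them is not a
well-ordering.

Conversely, let $(M,a)$ be a witness with $a$ nonstandard. The standard
ordinals of $M$ form a countable limit ordinal $\delta$. By induction, $M$
computes $\Box_\gamma$ correctly on its own sets for $\gamma<\delta$. For
$e\leq a$ let $X_e$ be the set $\Box_eT$ as computed in $M$, and put
$$Y=\bigcup\{X_e: e\leq a\text{ is nonstandard}\}.$$
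Then $\emptyset\neq Y\subseteq T$, and it suffices to show that $Y$ is
$\delta$-open.

Fix $t\in Y$ and define, in $M$,
$$S=\{e: \exists c\ (e\leq c\leq a\ \&\ t\in\Box_eX_c)\}.$$
There is no least nonstandard ordinal and the sets $X_e$ decrease, so
$t\in X_{e+1}$ for some nonstandard $e<a$. By Lemma \ref{rank}(2), this $e$
is in $S$. Working in $M$, we can descend within $S$ by steps of two kinds.
\begin{enumerate}
\item If $e+1\in S$, then
$t\in\Box_{e+1}T\subseteq\Box_eX_e$. So $e\in S$.
\item If $e\in S$ is a limit ordinal, then there are $c\geq e$ and $b<e$ such
that $t\in\Box_\gamma X_c$ for all $\gamma\in[b,e)$. So $b\in S$.
\end{enumerate}
In $M$, finitely many steps lead from a nonstandard element of $S$ to $0$.
Since $M$ is an $\omega$-model, their number is really finite. Hence one of
them goes from a nonstandard $e$ to a standard $b$, and it must be of the
second kind. The corresponding $c$ is nonstandard, so $X_c\subseteq Y$.
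Therefore $t\in\Box_\gamma Y$ for all $\gamma\in[b,\delta)$, which means that
$t\in\Box_\delta Y$.~$\QED$

The order of $\PPP$ is inclusion, and $T,T'$ are incompatible exactly when
$T\cap T'\notin\PPP$. This completes the proof of Theorem
\ref{counter}.~$\QED$

\begin{corollary}
No forcing which adds a dominating real embeds completely in the completions
of both $\HH$ and $\PPP$. Hence there is no least forcing, with respect to
complete embeddings, among the ccc forcings which add a dominating real and
whose conditions and order are ${\boldsymbol\Sigma}^1_1$.
\end{corollary}
\Proof
Such a forcing would add a Hechler real by Theorem \ref{min}, and then so
would $\PPP$.~$\QED$

\end{document}
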